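\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\arxiv}[1]{{\tt arXiv:#1}}
\newcommand{\moniker}[1]{{\em (#1)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\def\kk{\mathbf{k}}
\def\qq{\mathbf{q}}
\def\rr{\mathbf{r}}
\def\ss{\mathbf{s}}
\def\uu{\mathbf{u}}
\def\ww{\mathbf{w}}
\def\xx{\mathbf{x}}
\def\yy{\mathbf{y}}
\def\zz{\mathbf{z}}
\def\zero{\mathbf{0}}
\def\one{\mathbf{1}}
\def\Net{\mathcal{N}}
\def\Sol{\mathcal{U}}
\def\Rec{\mathrm{Rec}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\Prob{\mathbb{P}}
\def\eps{\epsilon}

\begin{document}

\title[Halting with infinitely many states]{Halting On All Inputs With Infinitely Many States}
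\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the halting criterion of Bond and Levine to abelian networks whose processors have infinitely many states. A network with compact state spaces halts on all inputs if and only if the production matrix of every ergodic measure has spectral radius less than $1$. For arbitrary state spaces and a fixed ergodic measure, we give a necessary and sufficient condition for halting on all inputs almost surely. It covers spectral radius $1$ and requires no mixing or moment assumptions.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{abelian network} is a system of automata that pass letters along the edges of a graph, subject to a commutativity rule that makes the outcome independent of the order in which letters are handled \cite{Dha99,BL1}. Deciding whether such a network halts on a particular input is hard. The problem is NP-complete for chip-firing on directed multigraphs \cite{FL16}, and even on simple directed graphs \cite{BDJO26}, and it is undecidable for sandpiles on $\Z^3$ \cite{Cai15}.

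Halting on \emph{all} inputs is better behaved. Bond and Levine \cite[Theorem~5.6]{BL2}, generalizing a result of Gabrielov on toppling networks, proved that a finite network halts on all inputs to a given initial state if and only if its \emph{production matrix} $P$ has spectral radius $\rho(P)<1$. Their argument needs the state spaces to be finite, both to define $P$ and to find a repeated state in an execution that never ends.

Many natural processors have infinitely many states: one that reads from a stack of random instructions, for instance, or a rotor that turns through an irrational angle. For these the case $\rho(P)=1$ can go either way, as the extinction of a critical branching process shows. Greco and Levine \cite[Conjecture~7.2]{GL21} proposed a criterion for networks of \emph{unary} (one-letter) processors, each driven by its own finite Markov chain. Kaiser, Kl\"otzer and Sava-Huss \cite{KKS26} recently proved it: for irreducible $P$, the network halts almost surely if $\rho(P)<1$, or if $\rho(P)=1$ and there is no conserved quantity, and it can run forever if $\rho(P)>1$. Their proof uses the returns of the chains to their initial states to produce a random walk with independent steps. Stationary ergodic instructions were treated earlier by Baccelli and Foss \cite{BF94} for Jackson-type queueing networks, in which a letter produces at most one letter.

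In this paper the graph and the alphabets are finite but the state spaces are arbitrary. Each ergodic measure $\mu$ on the states has a production matrix $P_\mu$, whose entries are the mean numbers of letters emitted. We prove three halting criteria.

The first concerns every initial state. If the state spaces are compact and the processors continuous, then \emph{the network halts on all inputs if and only if $\rho(P_\mu)<1$ for every ergodic $\mu$} (Theorem~\ref{t.compact}). The theorem of Bond and Levine is the case of finite state spaces.

The second concerns almost every initial state, and assumes nothing beyond ergodicity. The network halts on all inputs almost surely if and only if each strong component either has spectral radius less than $1$, or has spectral radius $1$ and admits no conserved \emph{energy} of which the processors can store only a bounded amount (Theorem~\ref{t.ergodic}). The bound matters: unlike a finite network, an infinite one can obey a conservation law and still halt on all inputs.

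The third makes the critical case explicit when each processor is either finite or unary. Weight the letters of a critical component by its left Perron--Frobenius eigenvector. Then \emph{the component halts on all inputs if and only if some one letter, processed repeatedly by itself, loses an unbounded amount of weight} (Theorem~\ref{t.linear}). This contains the criteria of both \cite{BL2} and \cite{KKS26}. One would like the same test to hold for all processors, but we show that it fails for a single processor with two letters. In general the energy has to be allowed to be nonlinear.

Our replacement for repeated states and independent steps is a measure-preserving action of a lattice on a set of \emph{recurrent states}. Its construction combines several known ideas: running the input from the infinite past \cite{Loy62}, coding a branching forest by a least solution \cite{ChL16}, the action of the critical group on recurrent states \cite{BL3}, and firing a sink one step at a time \cite{FL16}. For finite critical networks, energy and its storage bound appear as \emph{level} and \emph{capacity} in the work of Chan and Levine \cite{CL22}.

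\subsection*{Outline}
Section~\ref{s.background} collects facts about nonnegative matrices and ergodic sums, and Section~\ref{s.networks} fixes notation for abelian networks. In Section~\ref{s.production} we define the production matrix and construct the recurrent states. Section~\ref{s.compact} proves the first criterion. Section~\ref{s.energy} proves the other two and gives examples, including the counterexample just mentioned. Section~\ref{s.concluding} lists some questions left open.

\section{Mathematical background}
\label{s.background}

Vectors are compared coordinatewise, and $|\uu|$ is the largest absolute value of a coordinate of $\uu$. For a subset $B$ of a finite set $A$ we regard $\Z^B$ as a subgroup of $\Z^A$. We write $\xx_B$ for the restriction of a vector and $P_B$ for a principal submatrix. The all-ones vector is $\one$, and $\one_a$ is a standard basis vector.

\subsection{Nonnegative matrices}

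The following facts can be found in \cite[Chapters 2 and 6]{BP94}.

\begin{lemma} \label{l.pf}
\moniker{Perron--Frobenius}
Let $P$ be a square matrix with nonnegative real entries.
\begin{enumerate}
\item[(i)] The following are equivalent: $\rho(P)<1$; the matrix $I-P$ has a nonnegative inverse; $(I-P)\ww \geq \one$ for some $\ww \geq \zero$. In this case $\ww$ can be taken to be an integer vector, and every principal submatrix of $P$ has spectral radius less than $1$.
\item[(ii)] If $P$ is irreducible, then it has strictly positive left and right eigenvectors with eigenvalue $\rho(P)$, and every proper principal submatrix has strictly smaller spectral radius.
\end{enumerate}
\end{lemma}

For an irreducible matrix with an entry equal to $+\infty$ we set $\rho(P)=\infty$. Every positive entry of an irreducible matrix lies on a cycle, so such a $P$ dominates finite irreducible matrices of arbitrarily large spectral radius.

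\subsection{Ergodic sums}

A probability measure preserved by a family of commuting maps is \emph{ergodic} if every function that is almost surely invariant under all the maps is almost surely constant. We often use the fact that if $T$ preserves a finite measure and $f \leq f\circ T$, then $f = f \circ T$ almost everywhere.

For continuous maps of a compact metric space, the invariant probability measures form a compact convex set whose extreme points are ergodic. So if a continuous function has nonpositive integral against some invariant measure, then it has nonpositive integral against an ergodic one.

A family $(f_i)$ of real random variables is \emph{tight} if $\sup_i \Prob(|f_i|>k) \to 0$ as $k \to \infty$. A sum of two tight families is tight, and a tight family of constants is bounded.

The next two lemmas are standard. The first is the range argument of Kesten, Spitzer and Whitman; see also \cite{Atk76}.

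\begin{lemma} \label{l.zeros}
Let $T$ preserve a finite measure $\nu$, and let $f$ be a measurable integer-valued function whose sums $f_n = \sum_{j<n} f\circ T^j$ are $o(n)$ almost everywhere. Then almost everywhere $f_n=0$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Let $Y$ be the set where $f_n \neq 0$ for all $n \geq 1$. If $T^i y \in Y$ and $j>i$, then $f_j(y) \neq f_i(y)$. So the number of $i<n$ with $T^i y \in Y$ is at most $1+2\max_{i<n} |f_i(y)| = o(n)$. Dividing by $n$ and integrating gives $\nu(Y)=0$. Hence almost every orbit avoids $Y$, and along such an orbit each zero of $f_n$ is followed by another.
\end{proof}

\begin{lemma} \label{l.coboundary}
Let $T$ preserve a probability measure, let $f$ be integrable with mean zero, and let $\varphi$ be real and measurable. If $\varphi \circ T - \varphi \geq f$ almost surely, then equality holds almost surely.
\end{lemma}

\begin{proof}
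Let $\varphi_k$ be $\varphi$ truncated to $[-k,k]$. The function $\varphi_k \circ T - \varphi_k$ has mean zero and is at least $-|f|$. By Fatou's lemma, the nonnegative function $\varphi \circ T - \varphi - f$ has integral at most zero.
\end{proof}

\section{Abelian networks; Least action}
\label{s.networks}

We follow \cite{BL1}, recording only the number of letters of each type in a message. An abelian network $\Net$ has a \emph{processor} at each vertex $v \in V$ of a finite directed graph, with a finite alphabet $A_v$ and a nonempty state space $Q_v$. The processor is \emph{finite} if $Q_v$ is finite and \emph{unary} if $\# A_v=1$. Let $A = \sqcup_v A_v$ and $Q = \prod_v Q_v$.

Processing a letter $a \in A_v$ in state $\qq \in Q$ consumes that letter, changes the state to $t_a\qq$, and emits a vector of letters $m_a(\qq) \in \N^A$. The maps $t_a$ and $m_a$ involve only the coordinate $\qq_v$, and they satisfy
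\[ t_a t_b = t_b t_a, \qquad m_a + m_b \circ t_a = m_b + m_a \circ t_b \qquad (a,b \in A). \]
So for $\uu \in \N^A$, processing $\uu_a$ letters $a$ for each $a$, in any order, leads to a well-defined state $t^\uu \qq$ and emits a well-defined vector $M(\uu,\qq)$. The \emph{net consumption} is
\[ \Delta(\uu,\qq) := \uu - M(\uu,\qq). \]
It satisfies the cocycle identity
\begin{equation} \label{e.cocycle}
\Delta(\uu+\ww,\qq) = \Delta(\uu,\qq) + \Delta(\ww,t^\uu\qq),
\end{equation}
and so does $M$.

Given an input $\xx \in \N^A$ and an initial state $\qq$, the network processes waiting letters as long as there are any. If this ends, then $\Net$ \emph{halts on} $\xx.\qq$. We say that $\Net$ \emph{halts on all inputs} if it halts on $\xx.\qq$ for all $\xx$ and $\qq$. The following result holds for arbitrary state spaces.

\begin{lemma} \label{l.leastaction}
\moniker{Least Action, \cite[Lemmas 4.3 and 4.4]{BL1}}
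$\Net$ halts on $\xx.\qq$ if and only if $\Delta(\uu,\qq) \geq \xx$ for some $\uu \in \N^A$. In this case the vector counting the letters processed is the least such $\uu$.
\end{lemma}

\begin{definition}
A set of letters $B \subset A$ \emph{halts at} $\qq$ if for every $\xx \in \Z^B$ there is a $\uu \in \N^B$ with $\Delta(\uu,\qq)_B \geq \xx$.
\end{definition}

Thus $A$ halts at $\qq$ if and only if $\Net$ halts on all inputs to initial state $\qq$.

\begin{lemma} \label{l.monotone}
For all $a,c \in A$ the following hold.
\begin{enumerate}
\item[(i)] $M(\uu,\qq)$ is nondecreasing in $\uu$. Hence $\Delta(\uu+\one_c,\qq) \leq \Delta(\uu,\qq)+\one_c$, and if $\uu \leq \ww$ and $\uu_a=\ww_a$ then $\Delta(\uu,\qq)_a \geq \Delta(\ww,\qq)_a$.
\item[(ii)] $M(\uu,\qq) \leq M(\uu,t_c\qq) + m_c(\qq)$. Hence if $B$ halts at $t_c\qq$, then $B$ halts at $\qq$.
\end{enumerate}
\end{lemma}

\begin{proof}
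Both parts follow from
\[ M(\uu+\one_c,\qq) = M(\uu,\qq) + m_c(t^\uu\qq) = m_c(\qq) + M(\uu,t_c\qq) \]
and $m_c \geq \zero$.
\end{proof}

We call $\Net$ \emph{invertible} if every $t_a$ is a bijection (with measurable inverse, when there is a measurable structure). Then $t^\uu$, $M$ and $\Delta$ extend uniquely to $\uu \in \Z^A$ subject to \eqref{e.cocycle}, and Lemma~\ref{l.monotone} remains valid.

\section{Production matrix and recurrent states}
\label{s.production}

From now on each $Q_v$ is a measurable space, discrete if it is finite, and the maps $t_a$ and $m_a$ are measurable. An \emph{invariant measure} is a probability measure on $Q$ preserved by every $t_a$. An \emph{ergodic measure} is an invariant measure that is ergodic for the family $(t_a)_{a \in A}$.

\subsection{Ergodic measures}

A product of ergodic measures on the $Q_v$ is ergodic, by Fubini's theorem. There are no others.

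\begin{lemma} \label{l.product}
An ergodic measure $\mu$ is the product of its marginals $\mu_v$.
\end{lemma}

\begin{proof}
Each $\mu_v$ is ergodic for $(t_a)_{a \in A_v}$. Let $f$ be a bounded function of $\qq_v$ and $g$ a bounded function of the other coordinates. By the mean ergodic theorem, the averages of $f \circ t^\uu$ over large boxes in $\N^{A_v}$ converge in $L^2$ to $\int f$. Since these $t^\uu$ fix $g$, we get $\int fg = \int f \int g$.
\end{proof}

\begin{lemma} \label{l.extension}
Given $\Net$ and an ergodic measure, there is an invertible network with the same alphabets and an ergodic measure for which the array $(M(\uu,\cdot))_{\uu \in \N^A}$ has the same law. Finite processors remain finite.
\end{lemma}

\begin{proof}
By Lemma~\ref{l.product} we can treat each processor separately. If $Q_v$ is finite, discard its states of measure zero; each $t_a$ permutes the rest.

Otherwise, extend the stationary array $\xi_a(\uu) = m_a(t^\uu\qq)$, where $a \in A_v$, from $\uu \in \N^{A_v}$ to $\uu \in \Z^{A_v}$ by Kolmogorov's theorem. The new states are the arrays satisfying $\xi_a(\uu)+\xi_b(\uu+\one_a) = \xi_b(\uu)+\xi_a(\uu+\one_b)$, with $t_a$ acting by shifts and $m_a(\xi) = \xi_a(\zero)$. A bounded cylinder function is a shift of a function of the one-sided array, so its averages over large boxes converge to a constant. This proves ergodicity.
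\end{proof}

Thus we may assume that $\Net$ is invertible when proving any statement about the law of this array.

\subsection{Production matrix}

\begin{definition}
The \emph{production matrix} of an invariant measure $\mu$ is the $A \times A$ matrix $P=P_\mu$ with entries
\[ P_{ab} = \int m_b(\qq)_a \, d\mu(\qq) \in [0,\infty]. \]
\end{definition}

\begin{lemma} \label{l.lln}
\moniker{Law Of Large Numbers}
Let $\Net$ be invertible, let $\mu$ be ergodic, and let $B \subset A$. The following hold almost surely as $|\uu| \to \infty$.
\begin{enumerate}
\item[(i)] If $P' \leq P_B$ is a finite nonnegative matrix, then $M(\uu,\qq)_B \geq P'\uu - o(|\uu|)$ for $\uu \in \N^B$.
\item[(ii)] If $P_B$ is finite, then $M(\uu,\qq)_B = P_B\uu + o(|\uu|)$ for $\uu \in \Z^B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $a \in B$, and fix $\rr \in \N^B$ in case (i) or $\rr \in \Z^B$ in case (ii). By Birkhoff's theorem for $t^\rr$, the limit $f(\qq) = \lim_n M(n\rr,\qq)_a/n$ exists almost surely and has mean $(P\rr)_a$, which may be infinite in case (i). By Lemma~\ref{l.monotone}(ii) we have $f \leq f \circ t_c$ for every $c \in A$. So $f$ is invariant, and $f=(P\rr)_a$ almost surely.

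Now fix an integer $k \geq 1$. Given $\uu \neq \zero$, let $n = \lceil |\uu|/k \rceil$ and $\rr = \lfloor \uu/n \rfloor$. Then $|\rr| \leq k$ and
\[ M(n\rr,\qq) \leq M(\uu,\qq) \leq M(n(\rr+\one_B),\qq). \]
Only finitely many $\rr$ occur. So (i) and (ii) hold with error at most $Cn+o(n)$, where $C$ depends only on $P'$ or $P_B$. Let $k \to \infty$.
\end{proof}

\subsection{Strong components}

The \emph{strong components} of $(\Net,\mu)$ are those of the directed graph on $A$ that has an edge from $b$ to $a$ whenever $P_{ab}>0$.

\begin{lemma} \label{l.components}
Let $\mu$ be ergodic. For each $B \subset A$, the event that $B$ halts at $\qq$ has probability $0$ or $1$. Moreover, $A$ halts almost surely if and only if every strong component does.
\end{lemma}

\begin{proof}
The event is almost surely invariant by Lemma~\ref{l.monotone}(ii). If $A$ halts at $\qq$ then so does every $B$, because $\Delta(\uu_B,\qq)_B \geq \Delta(\uu,\qq)_B$ for $\uu \in \N^A$.

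For the converse, order the components $B_1,\ldots,B_k$ so that no edge leads to an earlier component. For almost every $\qq$, at each of the states $t^\ww\qq$ with $\ww \in \N^A$, all components halt and no letter emits a letter of an earlier component. Given $\xx$, choose $\uu^j \in \N^{B_j}$ in turn so that $\Delta(\uu^1+\cdots+\uu^j,\qq) \geq \xx$ on $B_j$. This step does not change the coordinates in earlier components.
\end{proof}

\subsection{Recurrent states}
\label{s.recurrent}

In this subsection $\Net$ is invertible, and no measure is assumed to be ergodic. Fix a set $S \subset A$ and a letter $a \notin S$. Let $\Phi(\uu,\qq) \in \Z^A$ be the vector that agrees with $\Delta(\uu,\qq)$ on $S$ and with $\uu$ off $S$. It satisfies the cocycle identity \eqref{e.cocycle}. For $\zz \in \Z^A$ let
\[ \Sol(\zz,\qq) = \{ \uu \in \Z^A \mid \Delta(\uu,\qq)_S \geq \zz_S \text{ and } \uu_b=\zz_b \text{ for all } b \notin S \}. \]
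By Lemma~\ref{l.monotone}(i), this set is closed under coordinatewise minimum.

\begin{definition}
A state $\qq$ is \emph{regular} if for every $\zz$ the set $\Sol(\zz,\qq)$ has a least element $U(\zz,\qq)$. In this case we write
\[ \tau^\zz \qq = t^{U(\zz,\qq)}\qq, \qquad G(\zz,\qq) = \Delta(U(\zz,\qq),\qq)_a. \]
A regular state is \emph{recurrent} if $U(\zero,\qq)=\zero$. The set of recurrent states is denoted $\Rec$.
\end{definition}

In words, $U(\zz,\qq)$ is the cheapest way to absorb the letters $\zz_S$ while processing a prescribed number of each other letter, if processors are allowed to run backward. The quantity $G$ is the net number of letters $a$ consumed in doing so.

\begin{lemma} \label{l.recurrent}
Let $\qq$ be regular and $\zz,\zz',\ww \in \Z^A$.
\begin{enumerate}
\item[(i)] $U(\zz+\one_b,\qq) \geq U(\zz,\qq)+\one_b$ for all $b \in A$, and $\Phi(U(\zz,\qq),\qq)=\zz$.
\item[(ii)] $G(\zz,\qq)$ is the maximum of $\Delta(\uu,\qq)_a$ over $\uu \in \Sol(\zz,\qq)$. In particular it is nonincreasing in $\zz_S$, and $G(\zero,\qq) \geq 0$.
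\item[(iii)] $t^\ww\qq$ is regular, and $U(\zz,t^\ww\qq) = U(\zz+\Phi(\ww,\qq),\qq)-\ww$.
\item[(iv)] $U(\zz+\zz',\qq) = U(\zz,\qq)+U(\zz',\tau^\zz\qq)$. The same identity holds for $G$, and $\tau^{\zz+\zz'}\qq = \tau^{\zz'}\tau^\zz\qq$.
\item[(v)] $t^\ww\qq \in \Rec$ if and only if $\ww$ is in the image of $U(\cdot,\qq)$. In particular $\tau^\zz\qq \in \Rec$, and $\tau$ is an action of $\Z^A$ on $\Rec$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{l.monotone}(i), if $\uu \in \Sol(\zz+\one_b,\qq)$ then $\uu-\one_b \in \Sol(\zz,\qq)$. This gives the inequality in (i). It also shows that $U(\zz,\qq) \notin \Sol(\zz+\one_b,\qq)$ for $b \in S$, which gives the equality.

Part (ii) follows from Lemma~\ref{l.monotone}(i), since all elements of $\Sol(\zz,\qq)$ have the same coordinate $a$. By the cocycle identity, $\Sol(\zz,t^\ww\qq) = \Sol(\zz+\Phi(\ww,\qq),\qq)-\ww$, which gives (iii). Taking $\ww=U(\zz,\qq)$ in (iii) gives (iv). Finally, (iii) shows that $t^\ww\qq$ is recurrent exactly when $\ww = U(\Phi(\ww,\qq),\qq)$, and (v) follows from (i).
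\end{proof}

\begin{lemma} \label{l.preserves}
Let $\mu$ be an invariant measure for which almost every state is regular. Then $\mu(\Rec)>0$, and each $\tau^\zz$ preserves the restriction of $\mu$ to $\Rec$. The preimage in $Q$ of a null subset of $\Rec$ under $\tau^\zz$ is null. If $(f_i)$ is a tight family on $\Rec$, then $(f_i \circ \tau^\zz)_{i,\zz}$ is a tight family on $Q$.
\end{lemma}

\begin{proof}
Countably many translates of $\Rec$ cover almost all of $Q$, so $\mu(\Rec)>0$. The map $\tau^\zz$ is a bijection of $\Rec$ that agrees with an invertible measure-preserving map $t^\uu$ on each of the countably many sets $\{U(\zz,\cdot)=\uu\}$. So it preserves measure. Since $\tau^\zz\qq = \tau^\zz\tau^\zero\qq$, for any measurable $Y \subset \Rec$ and any $k \in \N$ we have
\[ \mu\{\qq \mid \tau^\zz\qq \in Y\} \leq \mu\{|U(\zero,\cdot)|>k\} + (2k+1)^{\#A}\mu(Y). \]
The right side does not depend on $\zz$, and the last two claims follow.
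\end{proof}

\begin{lemma} \label{l.asymptotics}
Let $P$ be a finite nonnegative matrix with $\rho(P_S)<1$, and let $\Lambda$ be the matrix whose rows agree with those of $I-P$ on $S$ and with those of $I$ off $S$. If $M(\uu,\qq) = P\uu+o(|\uu|)$ on $\Z^A$, then $\qq$ is regular and $U(\zz,\qq) = \Lambda^{-1}\zz + o(|\zz|)$.
\end{lemma}

\begin{proof}
Choose $\ww \in \N^S$ with $(I-P_S)\ww \geq \one$. Then $\uu^0 = \zz+n\ww$ lies in $\Sol(\zz,\qq)$ for large $n$. Suppose infinitely many $\uu \in \Sol(\zz,\qq)$ satisfy $\uu \leq \uu^0$. A limit point of $\uu/|\uu|$ is then a nonzero vector $\ww' \leq \zero$, supported on $S$, with $(I-P_S)\ww' \geq \zero$. This contradicts Lemma~\ref{l.pf}(i). So there are finitely many such $\uu$, and their minimum is the least element of $\Sol(\zz,\qq)$.

The map $U=U(\cdot,\qq)$ is injective, so $|U| \to \infty$ as $|\zz| \to \infty$. The matrix $\Lambda$ is invertible, and $\zz = \Phi(U,\qq) = \Lambda U + o(|U|)$.
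\end{proof}

\section{Halting criterion}
\label{s.compact}

We call $\Net$ \emph{compact} if each $Q_v$ is a compact metric space and the maps $t_a$ and $m_a$ are continuous. In particular each $m_a$ is bounded and locally constant. We will prove the criterion by adding one letter at a time to a set that halts at every state. The first lemma shows that such a set halts uniformly.

\begin{lemma} \label{l.uniform}
Let $\Net$ be compact, and suppose that a nonempty set $B$ halts at every state. There is a constant $C$ such that for every $\qq$:
\begin{enumerate}
\item[(i)] for each $n \in \N$ there is a $\uu^n \in \N^B$ with $|\uu^n| \leq Cn$ and $\Delta(\uu^n,\qq)_B \geq n\one$;
\item[(ii)] $\max_{b \in B} \Delta(\ww,\qq)_b \geq |\ww|/C - C$ for all $\ww \in \N^B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The open sets $\{\qq \mid \Delta(\uu,\qq)_B \geq \one\}$ for $\uu \in \N^B$ cover $Q$, so those with $|\uu| \leq C$ cover $Q$ for some $C \geq 1$. Iterating with \eqref{e.cocycle} gives $\zero = \uu^0 \leq \uu^1 \leq \cdots$ satisfying (i) and $|\uu^n-\uu^{n-1}| \leq C$.

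For (ii) we may assume $\ww \neq \zero$. Since $\uu^n \geq n\one$ on $B$, there is a least $n \geq 1$ with $\uu^n \geq \ww$. Then $|\ww| \leq Cn$, and $\ww_b > \uu^{n-1}_b \geq \uu^n_b - C$ for some $b \in B$. As $M$ is nondecreasing, $\Delta(\ww,\qq)_b \geq \Delta(\uu^n,\qq)_b - C \geq n-C$.
\end{proof}

\begin{lemma} \label{l.continuous}
Let $\Net$ be compact and invertible, and suppose that $S$ halts at every state. Then every state is regular, and $U(\zz,\cdot)$ is continuous for each $\zz$.
\end{lemma}

\begin{proof}
This is trivial if $S$ is empty. Otherwise fix $\zz$; all bounds below are independent of $\qq$. Applying Lemma~\ref{l.uniform}(i) at the state $t^\zz\qq$ gives a bounded element $\uu^0$ of $\Sol(\zz,\qq)$. If $\uu \in \Sol(\zz,\qq)$ and $\uu \leq \uu^0$, then $\ww = \uu^0-\uu$ lies in $\N^S$, and
\[ \Delta(\ww,t^\uu\qq)_S = \Delta(\uu^0,\qq)_S - \Delta(\uu,\qq)_S \leq \Delta(\uu^0,\qq)_S - \zz_S. \]
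The right side is bounded, so $\ww$ is bounded by Lemma~\ref{l.uniform}(ii). Hence $\Sol(\zz,\qq)$ has a least element, which lies in a finite set independent of $\qq$. For each $\uu$ in this set, the condition $\uu \in \Sol(\zz,\qq)$ is both open and closed in $\qq$.
\end{proof}

\begin{lemma} \label{l.step}
Let $\Net$ be compact and invertible, with $\rho(P_\mu)<1$ for every ergodic $\mu$. If $S$ halts at every state and $a \notin S$, then $S \cup \{a\}$ halts at every state.
\end{lemma}

\begin{proof}
By Lemma~\ref{l.continuous}, the set $\Rec$ is open and closed. So the function $f$ equal to $G(\one_a,\cdot)$ on $\Rec$ and to zero elsewhere is continuous. Each $G(\pm\one_b,\cdot)$ is bounded, so Lemma~\ref{l.recurrent}(iv) gives a constant $C$ with
\begin{equation} \label{e.lipschitz}
|G(\zz,\qq)-G(\zz',\qq)| \leq C|\zz-\zz'|.
\end{equation}

We first show that $\int f \, d\mu>0$ for every ergodic $\mu$. Let $P=P_\mu$ and $\ww = \Lambda^{-1}\one_a$. By Lemmas~\ref{l.lln} and~\ref{l.asymptotics}, almost surely $G(n\one_a,\qq)/n$ converges to $\gamma := ((I-P)\ww)_a$. The vector $\ww$ is nonnegative and supported on $S \cup \{a\}$, with $\ww_a=1$. Moreover $(I-P)\ww$ is zero on $S$ and nonpositive outside $S \cup \{a\}$. If $\gamma \leq 0$, then Lemma~\ref{l.pf}(i) would give $\ww \leq \zero$. So $\gamma>0$, and by Lemma~\ref{l.preserves} and bounded convergence,
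\[ \int f \, d\mu = \frac1n \int_{\Rec} G(n\one_a,\cdot) \, d\mu \longrightarrow \gamma\,\mu(\Rec) > 0. \]
It follows that $\int f \, d\mu>0$ for every invariant $\mu$.

Now suppose that $S \cup \{a\}$ does not halt at some state $\qq$. We claim that
\begin{equation} \label{e.stuck}
\sup_{n \geq 0} G(n\one_a,\qq) < \infty.
\end{equation}
Indeed, given $\xx$, choose $\yy \in \N^S$ dominating both $\xx_S$ and $-U(\zero,\qq)$. By Lemma~\ref{l.recurrent}(i), the vector $\uu = U(\yy+n\one_a,\qq)$ lies in $\N^{S \cup \{a\}}$ and has $\Delta(\uu,\qq)_S=\yy$. Also $\Delta(\uu,\qq)_a \geq G(n\one_a,\qq)-C|\yy|$. If \eqref{e.stuck} failed, this would exceed $\xx_a$ for some $n$, and $S \cup \{a\}$ would halt at $\qq$.

Let $d=\#A$, and define
\begin{align*}
Z_k &= \{\zz \in \Z^A \mid 0 \leq \zz_a<k^2 \text{ and } 0 \leq \zz_b<k \text{ for } b \neq a\}, \\
F_k &= \{\uu \in \Z^A \mid \Phi(\uu,\qq) \in Z_k\}.
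\end{align*}
The map $\Phi(\cdot,\qq)$ is Lipschitz and surjective. Its fibers have bounded size, because $U(\Phi(\uu,\qq),\qq)-\uu = U(\zero,t^\uu\qq)$ is bounded. Hence $F_k$ is finite with at least $k^{d+1}$ elements, and for each $b$ only $O(k^d)$ of these have $\uu+\one_b \notin F_k$. So if we average the point masses at $t^\uu\qq$ over $\uu \in F_k$, then any weak limit point $\mu$ of these averages is invariant.

By Lemma~\ref{l.recurrent}(v), the $\uu \in F_k$ for which $t^\uu\qq$ is recurrent are the vectors $U(\zz,\qq)$ with $\zz \in Z_k$. Therefore
\[ \sum_{\uu \in F_k} f(t^\uu\qq) = \sum_{\zz \in Z_k} G(\one_a,\tau^\zz\qq) = \sum_{\yy \in Z_k,\ \yy_a=0} \big( G(\yy+k^2\one_a,\qq) - G(\yy,\qq) \big). \]
The last sum has $k^{d-1}$ terms, and by \eqref{e.lipschitz} and \eqref{e.stuck} each is at most a constant times $k$. Dividing by $\#F_k$ gives $\int f \, d\mu \leq 0$, a contradiction.
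\end{proof}

\begin{theorem} \label{t.compact}
\moniker{Halting Criterion 1}
The following are equivalent for a compact abelian network $\Net$.
\begin{enumerate}
\item $\Net$ halts on all inputs.
\item There is a constant $C$ such that $\Net$ halts on every $\xx.\qq$ after processing at most $C|\xx|$ letters.
\item $\rho(P_\mu)<1$ for every ergodic measure $\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) follows from Lemmas~\ref{l.leastaction} and~\ref{l.uniform}(i).

(2) $\Rightarrow$ (3). By Lemmas~\ref{l.extension} and~\ref{l.lln}, there is a state $\qq$ with $M(\uu,\qq) = P_\mu\uu+o(|\uu|)$ on $\N^A$. Let $\uu^n$ count the letters processed on input $n\one$ to this state. Any limit point $\ww$ of the bounded sequence $\uu^n/n$ satisfies $\ww \geq \zero$ and $(I-P_\mu)\ww \geq \one$. Now apply Lemma~\ref{l.pf}(i).

(3) $\Rightarrow$ (1). If $\Net$ is invertible, this follows from Lemma~\ref{l.step} by induction, starting from $S=\emptyset$.

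In general, replace each $Q_v$ by its inverse limit: the space of families $(q_\uu)$ in $Q_v$, indexed by $\uu \in \Z^{A_v}$, with $t_a q_\uu = q_{\uu+\one_a}$. Letters act by shifts and emit $m_a(q_\zero)$. The resulting network is compact and invertible. Its ergodic measures project to ergodic measures of $\Net$ with the same production matrix, so it halts on all inputs.

By compactness, the image of the projection to $Q$ is the decreasing intersection $\bigcap_n t^{n\one}Q$. The open set of states from which $\Net$ halts on input $\one$ contains this intersection, so it contains $t^{n\one}Q$ for some $n$. The set $t^{n\one}Q$ is mapped into itself by every $t_a$, so by iteration $A$ halts at each of its states. By Lemma~\ref{l.monotone}(ii), $A$ halts at every state.
\end{proof}

\begin{remark}
To recover \cite[Theorem~5.6]{BL2}, restrict a finite network to the states reachable from $\qq$. By \cite[Lemma~5.1]{BL2}, halting on all inputs to $\qq$ is equivalent to condition (1) for this restriction. An ergodic measure $\mu$ of the restriction is carried by locally recurrent states in the local component of $\qq$. At such states $M(\kk,\cdot) = P_\qq\kk$ for all nonnegative $\kk$ in the total kernel, where $P_\qq$ is the production matrix of \cite[\S4]{BL2}. Integrating gives $P_\mu=P_\qq$.
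\end{remark}

\begin{remark}
Any network with bounded messages can be made compact: identify each state of a processor with its array of future messages, and take the closure. Condition (2) passes to the closure, since for fixed $\xx$ it involves finitely many entries of the array. So the theorem characterizes halting in uniformly linear time for all such networks.
\end{remark}

\begin{example}
One cannot replace ``ergodic'' by ``invariant'' in (3). Take one processor with letters $a,b$ and two states, each fixed by both letters. In the first state $a$ emits four $b$'s, in the second $b$ emits four $a$'s, and nothing else is emitted. This network halts on all inputs, but the uniform measure has $\rho(P_\mu)=2$.
\end{example}

\section{Energy; Halting almost surely}
\label{s.energy}

In this section we fix an ergodic measure $\mu$ with production matrix $P$, and we make no topological assumptions. By Lemma~\ref{l.components} we can study one strong component $B$ at a time. We say that $B$ \emph{halts} if it halts at almost every state. Otherwise it halts at almost none.

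\begin{lemma} \label{l.noncritical}
A strong component $B$ halts if $\rho(P_B)<1$, and does not halt if $\rho(P_B)>1$.
\end{lemma}

\begin{proof}
In the first case choose $\ww \in \N^B$ with $(I-P_B)\ww \geq \one$. By Lemma~\ref{l.lln}(ii), all coordinates of $\Delta(n\ww,\qq)_B$ tend to $+\infty$.

In the second case choose a finite irreducible $P' \leq P_B$ with $\rho' = \rho(P')>1$, and a positive left eigenvector $\ss'$. By Lemma~\ref{l.lln}(i),
\[ \ss' \cdot \Delta(\uu,\qq)_B \leq (1-\rho')\,\ss' \cdot \uu + o(|\uu|) \qquad (\uu \in \N^B). \]
So the left side is almost surely bounded above, and $B$ does not halt.
\end{proof}

\subsection{Critical components}

Call $B$ \emph{critical} if $\rho(P_B)=1$. In this case let $\ss$ be a positive left eigenvector of $P_B$, extended by zero outside $B$. We call $\ss \cdot \xx$ the \emph{weight} of $\xx$. Let
\[ D(\qq) = \{\xx \in \Z^B \mid \Delta(\uu,\qq)_B \geq \xx \text{ for some } \uu \in \N^B\}. \]
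This set is closed downward, and $B$ halts at $\qq$ exactly when it is all of $\Z^B$.

Suppose $\Net$ is invertible. Given $a \in B$, we apply \S\ref{s.recurrent} to the network obtained by discarding all letters outside $B$, with $S=B-\{a\}$. By Lemmas~\ref{l.pf}(ii), \ref{l.lln} and~\ref{l.asymptotics}, almost every state is regular. Since $\ss^T(I-P_B)=0$, almost surely
\begin{equation} \label{e.slope}
\ss_a G(\zz,\qq) + \ss \cdot \zz_S = \ss \cdot \Delta(U(\zz,\qq),\qq) = o(|\zz|).
\end{equation}

The next lemma says that a critical component gains nothing by running backward.

\begin{lemma} \label{l.twosided}
Let $\Net$ be invertible and $B$ critical. Almost surely,
\[ D(\qq) = \{\xx \in \Z^B \mid \Delta(\uu,\qq)_B \geq \xx \text{ for some } \uu \in \Z^B\}. \]
Consequently $D(t_b\qq) = D(\qq)-\Delta(\one_b,\qq)_B$ for all $b \in B$.
\end{lemma}

\begin{proof}
On $\Rec$, the functions $G(n\one_a,\cdot)$ are the ergodic sums of $G(\one_a,\cdot)$ for the measure-preserving map $\tau^{\one_a}$. They are $o(n)$ by \eqref{e.slope}. By Lemmas~\ref{l.zeros} and~\ref{l.preserves}, for almost every $\qq \in Q$ there are infinitely many $n \geq 1$ with $G(n\one_a,\tau^\zero\qq)=0$. For these $n$, the vector $\uu^n = U(n\one_a,\qq)$ satisfies
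\[ \Delta(\uu^n,\qq)_S = \zero, \qquad \Delta(\uu^n,\qq)_a = G(\zero,\qq) \geq 0. \]
Also $\uu^n/n \to \Lambda^{-1}\one_a = \rr/\rr_a$, where $\rr$ is a positive right eigenvector of $P_B$. So there are $\uu \in \N^B$ with all coordinates arbitrarily large and $\Delta(\uu,\qq)_B \geq \zero$.

Almost surely this holds at all the states $t^\ww\qq$ with $\ww \in \Z^B$. Given such a $\ww$, choose $\uu \geq -\ww$ with $\Delta(\uu,t^\ww\qq)_B \geq \zero$. Then $\uu+\ww \in \N^B$ and $\Delta(\uu+\ww,\qq)_B \geq \Delta(\ww,\qq)_B$. This proves the first claim, and the second follows from \eqref{e.cocycle}.
\end{proof}

\begin{definition} \label{d.energy}
An \emph{energy} for $B$ is a measurable function $E : \Z^B \times Q \to \R$ such that for almost every $\qq$:
\begin{enumerate}
\item[(a)] $E(\xx-\Delta(\one_b,\qq)_B,\, t_b\qq) = E(\xx,\qq)$ for all $\xx \in \Z^B$ and $b \in B$;
\item[(b)] $E(\cdot,\qq)$ is nondecreasing and unbounded above;
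\item[(c)] $E(\zero,\qq) \leq 0$.
\end{enumerate}
\end{definition}

Condition (a) says that processing a letter conserves $E$ exactly. Condition (c) bounds the energy that the processors can hold when no letters are waiting. Any other constant could be used in place of $0$.

\begin{theorem} \label{t.ergodic}
\moniker{Halting Criterion 2}
Let $\Net$ be an abelian network with an ergodic measure $\mu$. Then $\Net$ halts on all inputs to $\mu$-almost every initial state if and only if each strong component $B$ either has $\rho(P_B)<1$, or has $\rho(P_B)=1$ and admits no energy. If this condition fails, then for $\mu$-almost every initial state there is an input on which $\Net$ does not halt.
\end{theorem}

\begin{proof}
By Lemmas~\ref{l.components} and~\ref{l.noncritical}, it suffices to show that a critical component $B$ fails to halt if and only if it admits an energy.

Let $E$ be an energy. For almost every $\qq$, if $\uu \in \N^B$ and $\Delta(\uu,\qq)_B \geq \xx$, then
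\[ E(\xx,\qq) = E(\xx-\Delta(\uu,\qq)_B,\,t^\uu\qq) \leq E(\zero,t^\uu\qq) \leq 0. \]
By (b) some $\xx$ has positive energy, so $B$ does not halt.

Conversely, suppose that $B$ does not halt. Then $D(\qq)$ contains $\zero$, is closed downward, and is almost surely a proper subset of $\Z^B$. So
\[ E(\xx,\qq) := \min\{k \in \Z \mid \xx-k\one \in D(\qq)\} \]
is almost surely finite and satisfies (b) and (c). Property (a) follows from the last assertion of Lemma~\ref{l.twosided}. That assertion concerns only the array $(M(\uu,\qq))_{\uu \in \N^A}$, so by Lemma~\ref{l.extension} it holds whether or not $\Net$ is invertible.
\end{proof}

\subsection{Linear energy}

We now show that for finite and unary processors, the energy can be taken to be the weight of the waiting letters plus a sum of terms stored at the vertices. The idea is that the boundary of $D(\qq)$ hardly depends on any one processor, and so it must be close to a fixed hyperplane.

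In Lemmas~\ref{l.finite}--\ref{l.flat}, the network is the invertible one provided by Lemma~\ref{l.extension}, and $B$ is a critical component.

\begin{lemma} \label{l.finite}
If $Q_v$ is finite, then $M(\uu,\qq)-P\uu$ is bounded over $\uu \in \Z^{A_v}$ and $\qq \in Q$.
\end{lemma}

\begin{proof}
By ergodicity, any state of the processor is carried to any other by some $t^\ww$ with $\ww$ in a fixed finite subset of $\N^{A_v}$. The difference
\[ M(\uu,t^\ww\qq)-M(\uu,\qq) = M(\ww,t^\uu\qq)-M(\ww,\qq) \]
is bounded. So $M(\uu,\qq)$ is within a constant of its mean $P\uu$.
\end{proof}

For $a \in B$, $S=B-\{a\}$ and $\yy \in \Z^S$, define
\begin{align*}
H(\yy,\qq) &= \sup_{n \in \Z} G(\yy+n\one_a,\qq), \\
D_a(\qq) &= \{\xx \in \Z^B \mid \Delta(\uu,\qq)_B \geq \xx \text{ for some } \uu \in \Z^S\}.
\end{align*}
By Lemmas~\ref{l.recurrent}(ii) and~\ref{l.twosided}, almost surely $D_a(\qq) \subset D(\qq)$ and
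\begin{equation} \label{e.heights}
D(\qq) = \{\xx \mid \xx_a \leq H(\xx_S,\qq)\}, \qquad D_a(\qq) = \{\xx \mid \xx_a \leq G(\xx_S,\qq)\}.
\end{equation}

\begin{lemma} \label{l.gap}
If $B$ does not halt, then the family $H(\yy,\cdot)-G(\yy,\cdot)$, indexed by $\yy \in \Z^S$, is tight.
\end{lemma}

\begin{proof}
By Lemma~\ref{l.recurrent}(iv),
\[ H(\yy,\qq)-G(\yy,\qq) = H(\zero,\tau^\yy\qq). \]
So by Lemma~\ref{l.preserves} it suffices to show that $Y = \{\qq \in \Rec \mid H(\zero,\qq)<\infty\}$ has full measure in $\Rec$. Note that $\tau^\yy\qq \in Y$ if and only if $H(\yy,\qq)<\infty$. Since $H$ is nonincreasing in $\yy$, we have $\tau^{\one_b}Y \subset Y$ for $b \in S$. Hence $Y$ is invariant under every $\tau^\yy$, up to null sets. As $B$ does not halt, \eqref{e.heights} shows that almost every $\qq \in \Rec$ has $\tau^\yy\qq \in Y$ for some $\yy$. So almost every such $\qq$ lies in $Y$.
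\end{proof}

\begin{lemma} \label{l.threshold}
\moniker{Sharp Threshold}
Suppose that each processor is finite or unary, and that $B$ does not halt. Let $\qq$ and $\qq'$ be independent with law $\mu$. For every $\eps>0$ there is a $k \in \N$ such that for all $\xx \in \Z^B$,
\[ \Prob\big(\xx \in D(\qq) \text{ and } \xx-k\one \notin D(\qq')\big) \leq \eps. \]
\end{lemma}

\begin{proof}
By Lemma~\ref{l.product}, we can pass from $\qq$ to $\qq'$ by resampling one vertex at a time, and every intermediate state has law $\mu$. The constants $k$ and $\eps$ for these steps add. So it suffices to prove the claim when $\qq'$ is obtained from $\qq$ by resampling a single vertex $v$.

If $v$ has no letter in $B$, then $D(\qq')=D(\qq)$. If $Q_v$ is finite, then $\Delta(\uu,\qq)-\Delta(\uu,\qq')$ is bounded uniformly in $\uu$ by Lemma~\ref{l.finite}, so the event is empty for large $k$.

In the remaining case $A_v=\{a\}$ with $a \in B$. The set $D_a$ does not depend on the state of $v$, so $D_a(\qq) = D_a(\qq') \subset D(\qq')$. The event therefore implies $\xx \in D(\qq)$ and $\xx-k\one_a \notin D_a(\qq)$. By \eqref{e.heights} this gives $H(\xx_S,\qq)-G(\xx_S,\qq)>k$, and Lemma~\ref{l.gap} applies.
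\end{proof}

The passage from concentration to boundedness in the next proof is similar to the arguments used for tight cocycles in \cite{AW00}.

\begin{lemma} \label{l.flat}
Under the hypotheses of Lemma~\ref{l.threshold}, for each $a \in B$ there is a constant $C$ such that $\Prob(\xx \in D_a(\qq)) \geq \frac12$ whenever $\ss \cdot \xx \leq -C$.
\end{lemma}

\begin{proof}
Let $h(\yy)$ be an integer median of $H(\yy,\cdot)$. Fix $\eps>0$, and take $k$ from Lemma~\ref{l.threshold}. Apply that lemma to $\xx = \yy+h(\yy)\one_a$, and then to $\xx = \yy+(h(\yy)+1)\one_a+k\one$. By \eqref{e.heights} and independence,
\begin{align*}
\Prob\big(H(\yy-k\one_S,\cdot) < h(\yy)-k\big) &\leq 2\eps, \\
\Prob\big(H(\yy+k\one_S,\cdot) > h(\yy)+k\big) &\leq 2\eps.
\end{align*}
For this fixed $k$, the differences
\[ G(\yy \pm k\one_S,\qq)-G(\yy,\qq) = G(\pm k\one_S,\tau^\yy\qq) \]
form a tight family in $\yy$, by Lemma~\ref{l.preserves}. So do the differences $H-G$, by Lemma~\ref{l.gap}. Hence there is a $k'$ such that $\Prob(|G(\yy,\cdot)-h(\yy)|>k') \leq 5\eps$ for all $\yy$. In other words, the family $e(\yy,\cdot) := G(\yy,\cdot)-h(\yy)$ is tight.

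By Lemma~\ref{l.recurrent}(iv),
\[ h(\yy+\yy')-h(\yy)-h(\yy') = e(\yy,\qq)+e(\yy',\tau^\yy\qq)-e(\yy+\yy',\qq). \]
The right side is tight in $(\yy,\yy')$ by Lemma~\ref{l.preserves}, so the left side is bounded in absolute value by a constant $C'$. Hence $|h(n\yy)/n-h(\yy)| \leq C'$ for all $n \geq 1$. On the other hand, \eqref{e.slope} and the tightness of $e$ give $h(n\yy)/n \to -\ss \cdot \yy/\ss_a$. Therefore $|h(\yy)+\ss \cdot \yy/\ss_a| \leq C'$, and the family $\ss_aG(\yy,\cdot)+\ss \cdot \yy$ is tight.

Finally, by \eqref{e.heights} we have $\xx \in D_a(\qq)$ if and only if $\ss \cdot \xx \leq \ss_aG(\xx_S,\qq)+\ss \cdot \xx_S$.
\end{proof}

For a letter $a$ in a critical component, define its \emph{maximal loss}
\[ \ell_a(\qq) = \sup_{n \geq 0} \; \ss \cdot \Delta(n\one_a,\qq). \]
This depends only on the processor that reads $a$. By Lemma~\ref{l.monotone}(ii) and ergodicity, $\ell_a$ is either almost surely finite or almost surely infinite.

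\begin{theorem} \label{t.linear}
\moniker{Halting Criterion 3}
Let $\Net$ be an abelian network in which each processor is finite or unary, and let $\mu$ be ergodic. The following are equivalent for a critical component $B$.
\begin{enumerate}
\item $B$ does not halt.
\item $\ell_a<\infty$ almost surely, for every $a \in B$.
\item $B$ has an energy of the form $E(\xx,\qq) = \ss \cdot \xx + \sum_{v} \varphi_v(\qq_v)$.
\end{enumerate}
Hence $\Net$ halts on all inputs to almost every initial state if and only if each strong component $B$ either has $\rho(P_B)<1$, or is critical and contains a letter $a$ with $\ell_a=\infty$ almost surely.
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). We may assume that $\Net$ is invertible. Since $\ss^T(I-P_B)=0$, Lemma~\ref{l.finite} gives $\ell_a<\infty$ for letters of finite processors. So suppose that $A_v=\{a\}$ and $\ell_a=\infty$ almost surely.

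Fix $j \in \N$, and take $C$ from Lemma~\ref{l.flat}. Let $n$ be least such that the vector
\[ \xx = j\one-\Delta(n\one_a,\qq)_B \]
has weight at most $-C$. Then $\xx$ is a function of $\qq_v$, while $D_a(\qq)$ is a function of the other coordinates. By independence, $\xx \in D_a(\qq)$ with probability at least $\frac12$. On this event there is a $\uu \in \Z^S$ with
\[ \Delta(n\one_a+\uu,\qq)_B = \Delta(n\one_a,\qq)_B+\Delta(\uu,\qq)_B \geq j\one, \]
where the equality holds because $\uu$ uses no letter of $v$. By Lemma~\ref{l.twosided}, $\Prob(j\one \in D(\qq)) \geq \frac12$ for every $j$. These events decrease in $j$, so $B$ halts with probability at least $\frac12$. This contradicts (1).

(2) $\Rightarrow$ (3). Define
\[ \varphi_v(\qq_v) = -\sup\{\ss \cdot \Delta(\uu,\qq) \mid \uu \in \N^{B \cap A_v}\} \leq 0. \]
This is almost surely finite, by (2) if $v$ is unary and by Lemma~\ref{l.finite} if $v$ is finite. For $b \in B \cap A_v$, the function $f = \ss \cdot \Delta(\one_b,\cdot)$ is integrable with mean zero. Restricting the supremum to $\uu \geq \one_b$ gives $\varphi_v \circ t_b-\varphi_v \geq f$. By Lemma~\ref{l.coboundary} equality holds, which is property (a) of Definition~\ref{d.energy}. Properties (b) and (c) are clear.

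(3) $\Rightarrow$ (1) was shown in the proof of Theorem~\ref{t.ergodic}. The last assertion follows from Lemmas~\ref{l.components} and~\ref{l.noncritical}.
\end{proof}

\subsection{Examples}

If all processors are finite then (2) always holds, which explains why no critical case appears in \cite{BL2}. We give two examples where (2) can fail, and then the counterexample for processors with several letters.

\begin{example}[Markov environments]
Let each vertex have one letter and an irreducible positive recurrent Markov chain on a countable set. Processing the letter advances the chain and emits a random vector whose law depends only on the transition made. The state of the processor is the sequence of all future transitions and messages. The stationary law of this sequence is ergodic, and its law from any fixed start is absolutely continuous with respect to the stationary one.

Let $a$ belong to a critical component. Observed at the returns of its chain to a base point, $\ss \cdot \Delta(n\one_a,\qq)$ is a random walk with mean zero. It is bounded above only if its steps vanish. In that case there is a function $\psi_a$ on the states of the chain such that every possible step from $i$ to $j$ loses weight $\psi_a(j)-\psi_a(i)$. Since the chain visits every state, \emph{$\ell_a<\infty$ if and only if such a $\psi_a$ exists and is bounded above.}

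For finite chains the bound is automatic, and we recover the criterion conjectured in \cite{GL21} and proved in \cite{KKS26}. For infinite chains, a single $\psi_a$ that is unbounded above makes the component halt, even if all its letters obey the conservation law.

The model of \cite{KKS26} also allows an instruction $\xi \in \Z^V$ at $v$ to remove up to $k$ particles from $v$. To encode it, use a block of $k$ steps, of which the first emits $\xi+k\one_v$ and the others emit nothing. Rounding the coordinates of $\uu$ up to the ends of blocks can only increase $\Delta(\uu,\qq)$. So by Lemma~\ref{l.leastaction} this encoding does not affect halting on all inputs.
\end{example}

\begin{example}[Irrational rotors]
Let $\alpha,\beta \in (0,1)$ be irrational. Take two unary processors with letters $a$ and $b$, each having state space $[0,1)$ with Lebesgue measure. In state $\theta$, the letter $a$ adds $\alpha$ modulo $1$, and emits one $b$ if $\theta<\beta$. In state $\eta$, the letter $b$ adds $1/\beta$ modulo $1$, and emits $\lfloor \eta+1/\beta \rfloor$ letters $a$. The production matrix does not depend on $\alpha$. It is critical, with $\ss=(\beta,1)$, and $\ell_b$ is finite. Writing $\{\cdot\}$ for the fractional part, we have $\ss \cdot \Delta(\one_a,\qq) = \{\theta\}-\{\theta-\beta\}$.

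\emph{This network halts on all inputs almost surely if and only if $\beta \notin \Z+\alpha\Z$.} Indeed, if $\beta \in \Z+\alpha\Z$ then the sums defining $\ell_a$ telescope and are bounded. Conversely, an energy as in (3) gives a function $\varphi$ with $\varphi(\theta+\alpha)-\varphi(\theta) \in \beta+\Z$ almost everywhere. As in \cite{Pet73}, $e^{2\pi i\varphi}$ is then an eigenfunction of the rotation by $\alpha$ with eigenvalue $e^{2\pi i\beta}$, so $\beta \in \Z+\alpha\Z$.
\end{example}

\begin{example}[The energy need not be linear]
Take one processor with letters $a,b$ and state space $\{0,1\}^\Z$, with the fair coin measure. Let $(t_a q)_j = q_{j+1}$ and $t_b=t_a^{-1}$, and let
\[ m_a(q) = q_0\one_a+\one_b, \qquad m_b(q) = (1-q_{-1})\one_a. \]
Processing $a$ and $b$ in either order restores the state and emits $\one_a+\one_b$. So the processor is abelian, and for $\uu \in \N^A$ the vector $\Delta(\uu,q)$ equals $\Delta(k\one_a,q)$ or $\Delta(k\one_b,q)$, where $k=|\uu_a-\uu_b|$. In the first case its coordinate $b$ is nonpositive, and in the second its coordinate $a$ is. Hence the network does not halt on input $\one_a+\one_b$ from any state.

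On the other hand,
\[ P = \begin{pmatrix} 1/2 & 1/2 \\ 1 & 0 \end{pmatrix}, \qquad \ss=(2,1), \qquad \ss \cdot \Delta(n\one_a,q) = \sum_{j=0}^{n-1}(1-2q_j). \]
The last expression is a simple random walk, so $\ell_a=\infty$ almost surely. Thus (1) holds in Theorem~\ref{t.linear} while (2) fails. Condition (3) fails too, since it would give $\ell_a(q) \leq -E(\zero,q)$. So the hypothesis on the processors cannot be dropped, and the energy provided by Theorem~\ref{t.ergodic} is nonlinear here.
\end{example}

\section{Concluding Remarks}
\label{s.concluding}

\subsection*{Processors with several letters}
For infinite processors with several letters, Theorem~\ref{t.ergodic} is a characterization but not an explicit test. In the last example, the product $t_at_b$ acts trivially, and $\one_a+\one_b$ is the right eigenvector of $P$. What condition on a processor, weaker than being finite or unary, guarantees that every critical network built from such processors satisfies Theorem~\ref{t.linear}?

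\subsection*{Running time}
A compact network that halts on all inputs does so in linear time. When a critical component halts only almost surely, how does its running time on input $n\one$ depend on the growth of the sums $\ss \cdot \Delta(k\one_a,\qq)$?

\subsection*{Infinite graphs}
The finiteness of the alphabet was used throughout, for instance in the induction of Section~\ref{s.compact} and the resampling in Lemma~\ref{l.threshold}. Our results therefore do not address the question of \cite[\S7]{BL2} about periodic toppling networks on $\Z^2$.

\begin{thebibliography}{BDJO26}
\bibitem[Cai15]{Cai15} Hannah Cairns, Some halting problems for abelian sandpiles are undecidable in dimension three. \arxiv{1508.00161}
\end{thebibliography}

\end{document}
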